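\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{12, 24 and the sawtooth function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godinho, von Heymann and Sabatini proved that the relative lengths of the edges of a smooth reflexive $n$-polytope add up to $12f_2+(5-3n)f_1$. We give a direct proof that uses neither the planar ``12'' theorem nor Riemann--Roch. A combination of squares of sawtooth sums turns out to be constant, and the formula says that its limit at the origin equals its mean.

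Together with localization, the same identity proves their theorem on Hamiltonian circle actions without the index theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The edges of reflexive polytopes of low dimension obey two classical identities. Let $\Delta[1]$ be the edge set of a lattice polytope $\Delta$, and let $l(e)$ be the relative length of an edge $e$, that is, the number of segments into which lattice points divide it. For a reflexive polygon and its dual, the relative lengths of all the edges add up to $12$. In dimension three, $\sum_e l(e)l(e^*)=24$, where $e^*$ is the edge dual to $e$.

For smooth, or Delzant, polytopes, Godinho, von Heymann and Sabatini extended these identities to all dimensions. For a vector $\mathbf{a}=(a_0,\ldots,a_n)$ put
\begin{equation}\label{def C}
C(n,\mathbf{a}):=\sum_{j=0}^n a_j\Big[6\Big(j-\frac n2\Big)^2-\frac n2\Big].
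\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{GHS}}]\label{main}
If $\Delta$ is a Delzant reflexive polytope of dimension $n\geq 2$, with $f$-vector $(f_0,\ldots,f_n)$ and $h$-vector $\mathbf{h}$, then
$$
\sum_{e\in\Delta[1]}l(e)=12f_2+(5-3n)f_1=C(n,\mathbf{h}).
$$
\end{thm}

The three proofs in \cite{GHS} follow two routes. The first two apply to each $2$-face, and then add up, the planar formula for the self-intersection numbers of a smooth polygon. The number $12$ comes from that formula, which needs a proof of its own, for instance by successive blow-downs \cite[Sect.~2.5]{Ful} or through $SL_2(\Z)$ \cite{PRV}. The third proof uses the Libgober--Wood identity \cite{LW}, a consequence of Hirzebruch--Riemann--Roch, and the rigidity of the Hirzebruch genus.

Batyrev and Schaller \cite{BS}, and independently Douai \cite{Dou}, treated singular polytopes with versions of the Libgober--Wood identity, and wrote the answer as a variance, much as in \eqref{def C}. For polygons, B\"ucking, Haase, Schaller and de Wiljes \cite{BHSW} deduced the singular formula from the smooth planar one by means of Dedekind sums. They also report combinatorial proofs by Hofmann in the smooth, not necessarily convex, setting; we have not consulted that work.

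In this note we prove Theorem \ref{main} from the definitions, in all dimensions at once. Let $\beta(t)=t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$, let $W_v$ be the set of primitive edge directions at a vertex $v$, and let $w_e$ be a primitive direction of $e$. The key observation is that
\begin{equation}\label{key}
\sum_{v}\Big(\sum_{w\in W_v}\beta(\langle w,x\rangle)\Big)^2-\sum_{e}l(e)\,\beta(\langle w_e,x\rangle)^2
\end{equation}
does not depend on the generic point $x\in\R^n$: its derivative and its jumps both cancel edge by edge. Equating its limit at the origin with its mean gives the theorem. The number $12$ comes from $\int_0^1(t-\frac12)^2\,dt=\frac1{12}$. No induction, $2$-dimensional case or toric variety is involved.

The constancy of \eqref{key} is a property of labelled graphs, so it also applies to the more general symplectic theorem of \cite{GHS}. The terms are recalled in Sect.~\ref{prelim}.

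\begin{thm}[{\cite[Theorem 1.5]{GHS}}]\label{A}
Let $(M,\omega,\psi)$ be a Hamiltonian $S^1$-space of dimension $2n$ with a toric 1-skeleton $\{S^2_e\}_{e\in E}$, and let $\mathbf{b}=(b_0,b_2,\ldots,b_{2n})$ list its even Betti numbers. Then
$$
\sum_{e\in E}c_1[S^2_e]=C(n,\mathbf{b}).
$$
For a symplectic toric manifold and the spheres over the edges of its moment polytope, this sum equals $12f_2+(5-3n)f_1$.
\end{thm}

Our proof of Theorem \ref{A} still uses the localization formula and Morse theory, as does the original one. It dispenses with the Hirzebruch genus, its rigidity, the Libgober--Wood identity and Kirwan surjectivity.

\begin{rmk}
The vectors $\mathbf{h}$ and $\mathbf{b}$ satisfy $a_j=a_{n-j}$. Pairing these terms in \eqref{def C} gives the expressions used in \cite{GHS}:
$$
C(n,\mathbf{a})=
\begin{cases}
12\sum_{k=1}^m k^2a_{m-k}-m\sum_j a_j & \text{if } n=2m,\\[3pt]
12\sum_{k=1}^m k(k+1)a_{m-k}-(m-1)\sum_j a_j & \text{if } n=2m+1.
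\end{cases}
$$
\end{rmk}

Several of the ideas below come from elsewhere. Integrating products of sawtooth functions is a classical method in the theory of Dedekind sums \cite{Fr,RG}. Showing that a sum over fixed points is constant because its singularities cancel goes back to Atiyah and Hirzebruch \cite{AH}. Guillemin and Zara \cite{GZ1,GZ2} developed the graphs that we use, and carried out such cancellations along their edges for rational functions. Lemmas \ref{polytope graph}, \ref{faces} and \ref{skeleton graph} are known, and we include their proofs. The contribution of this note is Proposition \ref{constant}, of which we know no earlier occurrence, and its use to prove the two theorems.

\section{Theorem \ref{main}: the sawtooth proof}

\subsection{Labelled graphs}
Let $\Gamma=(V,E)$ be a finite directed multigraph in which every edge $e$ has a label $w_e\in\Z^d\setminus\{0\}$. The multiset $W_v$ of {\bf weights} at a vertex $v$ consists of $w_e$ for each edge leaving $v$ and $-w_e$ for each edge entering $v$. Grouping terms by edges, we obtain
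\begin{equation}\label{parts}
\sum_{v\in V}a_v\sum_{w\in W_v}g(w)=\sum_{e=(u,v)\in E}(a_u-a_v)\,g(w_e)
\end{equation}
for all real numbers $a_v$ and every odd function $g$ of the weights.

\begin{defin}
The graph $\Gamma$ is {\bf compatible} of degree $n$ if every vertex has $n$ weights and, for every edge $e=(u,v)$, the multisets $W_u$ and $W_v$ agree modulo $\Z w_e$. In this case, writing $\sigma_v:=\sum_{w\in W_v}w$, we define integers $m_e$ by
$$
\sigma_u-\sigma_v=m_e\,w_e.
$$
\end{defin}

Extend the sawtooth function $\beta$ by $0$ on $\Z$. It is odd and $1$-periodic, and its value at any point is the average of its one-sided limits there. For $x\in\R^d$ set
$$
\beta_w(x):=\beta(\langle w,x\rangle),\qquad s_v(x):=\sum_{w\in W_v}\beta_w(x).
$$
We call $x$ {\bf regular} if $\langle w_e,x\rangle\notin\Z$ for all $e\in E$.

\begin{prop}\label{constant}
For a compatible graph, the function
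$$
Q:=\sum_{v\in V}s_v^2-\sum_{e\in E}m_e\,\beta_{w_e}^2
$$
takes the same value at all regular points.
\end{prop}

\begin{proof}
Restrict all functions to a segment $t\mapsto x+t\eta$ joining two regular points. Only finitely many of its points are not regular, so it suffices to show that $Q$ has zero derivative and no jumps.

At a regular point, $\beta_w'=\langle w,\eta\rangle$ and $s_v'=\langle\sigma_v,\eta\rangle$. By \eqref{parts},
$$
\sum_v s_v's_v=\sum_{e=(u,v)}\langle\sigma_u-\sigma_v,\eta\rangle\,\beta_{w_e}=\sum_e m_e\,\beta_{w_e}'\beta_{w_e},
$$
and so $Q'=0$.

At any other point $y$, write $[\,\cdot\,]$ for the right limit minus the left limit. We have $[\beta_w^2]=0$. Since $s_v(y)$ is the average of the one-sided limits of $s_v$, we also have $[s_v^2]=2s_v(y)[s_v]$. By \eqref{parts} again,
$$
[Q]=2\sum_v s_v(y)[s_v]=2\sum_{e=(u,v)}\big(s_u(y)-s_v(y)\big)[\beta_{w_e}].
$$
If $\langle w_e,y\rangle\notin\Z$, then $[\beta_{w_e}]=0$. If $\langle w_e,y\rangle\in\Z$, then $\beta_w(y)$ depends only on $w$ modulo $\Z w_e$, and compatibility gives $s_u(y)=s_v(y)$. Hence $[Q]=0$.
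\end{proof}

Fix a {\bf generic} $\xi\in\R^d$, meaning that $\langle w_e,\xi\rangle\neq0$ for all $e$. Let $\lambda_v$ be the number of weights $w\in W_v$ with $\langle w,\xi\rangle<0$. Listing the weights at $v$ as $w_{v,1},\ldots,w_{v,n}$, put
$$
R:=\sum_{v\in V}\sum_{i<j}\int_{[0,1]^d}\beta_{w_{v,i}}\,\beta_{w_{v,j}}\,dx.
$$

\begin{corollary}\label{count}
For a compatible graph of degree $n$,
\begin{equation}\label{master}
\sum_{e\in E}m_e=\sum_{v\in V}\Big[6\Big(\lambda_v-\frac n2\Big)^2-\frac n2\Big]-12R.
\end{equation}
If the weights at each vertex are pairwise linearly independent, then $R=0$.
\end{corollary}

\begin{proof}
Linearly independent vectors $w_1,\ldots,w_k\in\Z^d$ define a surjective homomorphism $\R^d/\Z^d\to\R^k/\Z^k$, which carries uniform measure to uniform measure. Taking $k=1$ gives $\int\beta_w^2=\int_0^1\beta^2=\frac1{12}$. Taking $k=2$ gives $\int\beta_w\beta_{w'}=(\int_0^1\beta)^2=0$ for independent $w,w'$, which is the last claim.

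Let $L:=\sum_e m_e$. As $\varepsilon\to0^+$, the value $\beta_w(\varepsilon\xi)$ tends to $\frac12$ if $\langle w,\xi\rangle<0$, and to $-\frac12$ if $\langle w,\xi\rangle>0$. Thus $s_v(\varepsilon\xi)\to\lambda_v-\frac n2$. By Proposition \ref{constant}, the limit of $Q(\varepsilon\xi)$ equals the mean of $Q$ on $[0,1]^d$:
$$
\sum_v\Big(\lambda_v-\frac n2\Big)^2-\frac L4=\frac{n|V|}{12}+2R-\frac L{12}.
$$
Solving for $L$ gives \eqref{master}.
\end{proof}

\subsection{Reflexive polytopes}
An $n$-dimensional polytope $\Delta\subset\R^n$ is {\bf Delzant} if at each vertex there are $n$ edges, whose primitive directions form a basis of $\Z^n$. A lattice polytope is {\bf reflexive} if each facet lies in a hyperplane $\langle x,\nu\rangle=1$, where $\nu$ is its primitive outward normal. The number of $k$-dimensional faces is $f_k$, and the $h$-vector is defined by $\sum_j h_jt^{n-j}=\sum_k f_k(t-1)^k$.

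Direct the edges of $\Delta$ arbitrarily, and label $e=(u,v)$ by the primitive vector $w_e$ with $v-u=l(e)w_e$. Then $W_v$ is the set of primitive directions of the edges issuing from $v$. The next lemma is also in \cite[Sect.~2]{GHS}; the relation $\sigma_u=-u$ in its proof is McDuff's vertex-Fano condition \cite{M}.

\begin{lemma}\label{polytope graph}
The graph of a Delzant reflexive polytope is compatible, and $m_e=l(e)$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_n$ be the weights at a vertex $u$, and let $\nu_j$ be the primitive outward normal of the facet through $u$ that is not parallel to $w_j$. Since the $w_i$ form a lattice basis and $\nu_j$ is primitive, $\langle w_i,\nu_j\rangle=-\delta_{ij}$. Reflexivity says that $\langle u,\nu_j\rangle=1$ for all $j$, so $\sigma_u=-u$.

Now let $e=(u,v)$ have label $w_1$. The facets with normals $\nu_2,\ldots,\nu_n$ contain $v$ as well. Hence the weights $w_1',\ldots,w_n'$ at $v$ can be numbered so that $\langle w_i',\nu_j\rangle=-\delta_{ij}$ for all $j\geq2$. Each $w_i'-w_i$ is then orthogonal to $\nu_2,\ldots,\nu_n$, and so lies in $\Z w_1$. Finally, $\sigma_u-\sigma_v=v-u=l(e)w_e$.
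\end{proof}

It remains to make the usual count of faces by their highest vertices.

\begin{lemma}\label{faces}
For a Delzant polytope of dimension $n\geq 2$ and a generic $\xi$,
$$
\sum_{v}\Big[6\Big(\lambda_v-\frac n2\Big)^2-\frac n2\Big]=12f_2+(5-3n)f_1=C(n,\mathbf{h}).
$$
\end{lemma}

\begin{proof}
On each face, $\langle\cdot,\xi\rangle$ has its maximum at a single vertex. The $k$-faces with maximum at $v$ correspond to the choices of $k$ descending edges at $v$. Therefore $f_k=\sum_v\binom{\lambda_v}{k}$. Now sum the identity
$$
6\Big(\lambda-\frac n2\Big)^2-\frac n2=12\binom{\lambda}{2}+(5-3n)\lambda+(3n-1)\Big(\frac n2-\lambda\Big)
$$
over the vertices. The last term contributes nothing, because $nf_0=2f_1$.

Moreover, $\sum_k f_k(t-1)^k=\sum_v t^{\lambda_v}$, so exactly $h_{n-j}$ vertices have $\lambda_v=j$. Replacing $\xi$ by $-\xi$ shows that $h_{n-j}=h_j$. Hence the sum also equals $C(n,\mathbf{h})$.
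\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{polytope graph}, Corollary \ref{count} applies with $m_e=l(e)$. The weights at each vertex form a basis, so $R=0$. Lemma \ref{faces} evaluates the right-hand side of \eqref{master}.
\end{proof}

\begin{rmk}
For the Delzant reflexive triangle, whose edges have length $3$, one finds $Q=-(\beta(a)+\beta(b)+\beta(c))^2$, where $a,b,c$ are the pairings of $x$ with the three cyclically directed edge labels. Since $a+b+c=0$, Proposition \ref{constant} reduces to the familiar fact that $\beta(a)+\beta(b)+\beta(c)=\pm\frac12$ when none of $a,b,c$ is an integer.
\end{rmk}

\section{Theorem \ref{A} and reflexive GKM graphs}

\subsection{Preliminaries: Hamiltonian $S^1$-spaces}\label{prelim}
A {\bf Hamiltonian $S^1$-space} $(M,\omega,\psi)$ is a compact connected symplectic manifold with an effective circle action that has moment map $\psi$ and isolated fixed points. Choose an invariant compatible almost complex structure, and let $\dim M=2n$. At a fixed point $p$ the circle acts on $T_pM$ with nonzero integer weights $w_{p,1},\ldots,w_{p,n}$. Let $\lambda_p$ be the number of negative ones.

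\begin{defin}
A {\bf toric 1-skeleton} is a finite family $\{S^2_e\}_{e\in E}$ of smoothly embedded, invariant, symplectic $2$-spheres with the following property: at each fixed point $p$, the weights of the spheres through $p$ are, with multiplicity, $w_{p,1},\ldots,w_{p,n}$.
\end{defin}

In \cite[Sect.~4.1]{GHS} the spheres are indexed by a pairing of each positive weight $k$ with a weight $-k$, these being the weights of the sphere at its poles. Such a family has the property above, which is all that we use.

We need two standard facts.
\begin{itemize}
\item[(M)] \emph{Morse theory} \cite{At}. Up to the sign convention, $\psi$ is a Morse function whose critical points are the fixed points, with index $2\lambda_p$ at $p$. As all indices are even, exactly $b_{2j}$ fixed points have $\lambda_p=j$.
\item[(L)] \emph{Localization} \cite{AB,BV}. Let the circle act symplectically, with isolated fixed points, on a compact symplectic manifold $N$ of dimension $2m$, with weights $w_{p,1},\ldots,w_{p,m}$ at $p$. Let $\mathcal{E}\to N$ be an equivariant complex vector bundle, and let $\epsilon_r(p)$ be the $r$-th elementary symmetric function of the weights of $\mathcal{E}_p$. Then
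$$
\sum_{p\in N^{S^1}}\frac{\epsilon_r(p)}{w_{p,1}\cdots w_{p,m}}=
\begin{cases}0&\text{if }0\leq r<m,\\ \int_N c_m(\mathcal{E})&\text{if }r=m.\end{cases}
$$
\end{itemize}

\subsection{Proof of Theorem \ref{A}}
The circle rotates each sphere $S^2_e$, with a weight $w_e>0$ at one pole $p$ and the weight $-w_e$ at the other pole $q$. Regarding $e$ as an edge $(p,q)$ with label $w_e$, we obtain a labelled graph with $d=1$. Its vertices are the fixed points, and its weights are those of the action.

\begin{lemma}\label{skeleton graph}
This graph is compatible, and $m_e=c_1[S^2_e]$ for every edge $e$.
\end{lemma}

\begin{proof}
The subgroup $\Z_{w_e}\subset S^1$ fixes the connected set $S^2_e$ pointwise, so its representations on $T_pM$ and $T_qM$ are isomorphic. Thus $W_p$ and $W_q$ agree modulo $w_e$. Applying (L) to $TM|_{S^2_e}$ with $r=m=1$ gives $c_1[S^2_e]=(\sigma_p-\sigma_q)/w_e=m_e$.
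\end{proof}

Integer weights are never linearly independent, so the vanishing of $R$ needs a different reason here.

\begin{lemma}\label{R zero}
For this graph, $R=0$.
\end{lemma}

\begin{proof}
For nonzero integers $a,b$ with $g=\gcd(a,b)$, we have Franel's integral \cite{Fr}
$$
\int_0^1\beta(at)\beta(bt)\,dt=\frac1{4\pi^2}\sum_{\substack{k,l\neq0\\ ka=lb}}\frac1{kl}=\frac{g^2}{12\,ab}.
$$
The first equality is Parseval's identity for $\beta(t)=-\sum_{k\neq0}e^{2\pi ikt}/(2\pi ik)$. The second holds because $(k,l)$ runs over the nonzero multiples of $(b/g,a/g)$. Consequently
$$
12R=\sum_{g\geq1}g^2\,T_g,\qquad\text{where}\quad
T_g:=\sum_p\ \sum_{\substack{i<j\\ \gcd(w_{p,i},w_{p,j})=g}}\frac1{w_{p,i}w_{p,j}}.
$$

Fix $k\geq1$. Every fixed point $p$ lies in one component $N$ of $M^{\Z_k}$. This is a compact invariant symplectic submanifold, whose weights at $p$ are the $w_{p,i}$ divisible by $k$. If $\dim N=2m\geq4$, then (L) with $\mathcal{E}=TN$ and $r=m-2$ says that the reciprocals of the products of two weights of $N$, summed over its fixed points, add up to zero. If $m<2$, there are no such products. Adding over the components, we get
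$$
T_k+T_{2k}+T_{3k}+\cdots=0\qquad\text{for all }k\geq1.
$$
Since $T_g=0$ for large $g$, descending induction gives $T_g=0$ for all $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Corollary \ref{count} with $\xi=1$, together with Lemmas \ref{skeleton graph} and \ref{R zero}, gives
$$
\sum_{e\in E}c_1[S^2_e]=\sum_p\Big[6\Big(\lambda_p-\frac n2\Big)^2-\frac n2\Big],
$$
and this is $C(n,\mathbf{b})$ by (M).

If $M$ is toric, restrict the action to the circle generated by a generic primitive lattice vector $\xi$. The spheres over the edges of the moment polytope form a toric 1-skeleton, and the weights over a vertex $v$ are the numbers $\langle w,\xi\rangle$ with $w\in W_v$. Lemma \ref{faces} then turns the sum into $12f_2+(5-3n)f_1$.
\end{proof}

\subsection{Reflexive GKM graphs}
The extension of Theorem \ref{main} to graphs requires no manifold at all.

\begin{corollary}
Let $\Gamma$ be a compatible graph of degree $n$, with pairwise linearly independent weights at each vertex. Suppose that its vertices are points of $\R^d$ with $\sigma_v=-v$, and define $l(e)$ by $v-u=l(e)w_e$ for $e=(u,v)$. If $h_j$ is the number of vertices with $\lambda_v=j$, then
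$$
\sum_{e\in E}l(e)=C(n,\mathbf{h}).
$$
\end{corollary}

\begin{proof}
We have $m_ew_e=\sigma_u-\sigma_v=v-u$, so $m_e=l(e)$. Apply Corollary \ref{count}.
\end{proof}

This covers the reflexive GKM graphs of \cite[Sect.~5.3]{GHS}, labelled by their isotropy weights. Their compatibility follows as in Lemma \ref{skeleton graph}, with the kernel of the character $w_e$ in place of $\Z_{w_e}$.

\end{document}
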